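# A short proof of Kirillov's determinantal formula for quantum double Schubert polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kirillov's theorem that the quantum double Schubert polynomial of a restricted vexillary permutation is a quantum multi-Schur function. The essential quantum step is to split a tridiagonal factor off one matrix. The same method gives the Nägelsbach–Kostka and Jacobi–Trudi formulae for Grassmannian permutations, and a determinantal formula for 321-avoiding permutations.

## §1. Introduction.

Lascoux and Schützenberger showed that the Schubert polynomial of a vexillary permutation is a determinant of complete symmetric polynomials ([LS]; see also [W], [M]). Schubert polynomials have quantum deformations ([FGP], [KM]), but deforming each entry of this determinant does not always give the right answer. The main theorem of Kirillov's paper ([K], Theorem 5) says that it does for restricted vexillary permutations, with suitable flags and in two sets of variables.

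In this note we prove:

- Kirillov's formula for all restricted vexillary permutations (Theorem 1);
- as short supplements, the Nägelsbach–Kostka and Jacobi–Trudi formulae for Grassmannian permutations (Theorem 2), and a formula for 321-avoiding permutations (Theorem 3).

We know of two earlier routes to Theorem 1. In [K] the proof is only indicated: the case of the longest permutation is left as a direct check, and the rest is referred to Macdonald's method in the $y$ variables. That induction cannot stay among restricted vexillary permutations. In $S_4$ it can reach $1432$ only from $2431$, for which the formula fails ([K], (4.5)).

The second route is to quantize the classical determinant, as Li, Rietsch, Yang and Zhang [LRYZ] do for 321-avoiding permutations at $y=0$. One needs the classical vexillary formula, a change of its flags, and the quantization map defined on products of elementary polynomials ([FGP], [KM], [LaS]). One also needs the theorem that this map respects products of *complete* polynomials ([FGP]; [KM], Theorem 5′). That theorem contains the quantum difficulty.

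We keep the idea of quantizing term by term, but use none of these results. We *define* the map on products of complete polynomials, which visibly form a basis. Only one value of the map then has to be computed, and the matrix factorization in Lemma 2 computes it. This is the simplification offered here. The remaining induction is the method of [W] and [M], arranged so that each divided difference changes a single row. We assume only elementary facts about divided differences and permutations.

## §2. Quantization map.

**(2.1)** Quantum double Schubert polynomials.

Let $x_i,y_i,q_i$ ($i\ge1$) be indeterminates, and write $X_r=(x_1,\dots,x_r)$, $Y_b=(y_1,\dots,y_b)$. Put $\Delta_{-1}=0$, $\Delta_0=1$ and
$$\Delta_k(t)=(t+x_k)\Delta_{k-1}(t)+q_{k-1}\Delta_{k-2}(t)=\sum_{i=0}^k\tilde e_i(X_k)\,t^{k-i}.\tag{2.1}$$
Thus $\Delta_k(t)$ is the determinant of any tridiagonal matrix with diagonal $x_1+t,\dots,x_k+t$ whose entries $(i,i+1)$ and $(i+1,i)$ have product $-q_i$.

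Let $\partial_k^x$ and $\partial_k^y$ be the divided differences in $x_k,x_{k+1}$ and in $y_k,y_{k+1}$. Let $w_0$ be the longest element of $S_n$.

**Definition 1** ([KM]). *For $w\in S_n$, put*
$$\tilde{\mathfrak S}_w=\partial^y_{ww_0}\prod_{i=1}^{n-1}\Delta_{n-i}(y_i).$$

Dropping a tilde will mean setting all $q_i=0$. For example, $\mathfrak S_{w_0}=\prod_{i+j\le n}(x_i+y_j)$. We have
$$\tilde{\mathfrak S}_w=\partial_k^y\tilde{\mathfrak S}_{s_kw}\quad\text{if } l(s_kw)>l(w),\tag{2.2}$$
$$\mathfrak S_w=\partial_r^x\mathfrak S_{ws_r}\quad\text{if } l(ws_r)>l(w).\tag{2.3}$$
The first rule is immediate from the definition. For the second, both $\partial^x_r$ and $\partial^y_{n-r}$ act on $\mathfrak S_{w_0}$ by deleting the factor $x_r+y_{n-r}$. Hence
$$\partial_r^x\mathfrak S_{ws_r}=\partial^y_{ws_rw_0}\partial^y_{n-r}\mathfrak S_{w_0}=\partial^y_{ww_0}\mathfrak S_{w_0}.$$

**(2.2)** Quantum multi-Schur functions.

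**Definition 2** ([K]). *Put $\tilde h_0=1$, let $\tilde e_k=\tilde h_k=0$ for $k<0$, and set*
$$\tilde h_k(X_r)=\det\big(\tilde e_{1-i+j}(X_{r-1+j})\big)_{1\le i,j\le k},\qquad \tilde h_k(X_r-Y_b)=\sum_{s}\tilde h_{k-s}(X_r)\,e_s(Y_b).$$
*For sequences $\theta=(\theta_1,\dots,\theta_m)$ and $b=(b_1,\dots,b_m)$, write*
$$\tilde D(\theta,b)=\det\big(\tilde h_{b_i-\theta_i+j}(X_{\theta_i}-Y_{b_i})\big)_{1\le i,j\le m}.$$

The polynomials $p_k(t)=(-1)^k\Delta_k(-t)$, $k\geq 0$, are monic of degree $k$, so they form a basis of the polynomials in $t$ over $\mathbf Z[x,y,q]$. By (2.1),
$$t\,p_{k-1}=p_k+x_kp_{k-1}-q_{k-1}p_{k-2}\qquad(p_{-1}=0).\tag{2.4}$$
Let $L_r(f)$ be the coefficient of $p_{r-1}$ in $f$, and put $u_b=(t+y_1)\cdots(t+y_b)$.

**Lemma 1.** *We have $L_r(t^{r-1+d})=\tilde h_d(X_r)$ for $d\ge 1-r$. Consequently, for $j\ge1$,*
$$L_r(t^{j-1}u_b)=\tilde h_{b-r+j}(X_r-Y_b).\tag{2.5}$$

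*Proof.* The first claim is clear for $d\le0$. For $d>0$, expanding the determinant $\tilde h_d(X_r)$ along its last column gives
$$\sum_{s=0}^d(-1)^s\,\tilde e_s(X_{r-1+d})\,\tilde h_{d-s}(X_r)=0.$$
The equation $L_r(p_{r-1+d})=0$ is the same recurrence for $L_r(t^{r-1+d})$. To obtain (2.5), expand $u_b=\sum_s e_s(Y_b)t^{b-s}$. ∎

At $q=0$, Newton's interpolation formula identifies $L_r(f)$ with the divided difference $f[x_1,\dots,x_r]$. So $\tilde h_d(X_r)$ specializes to the usual complete polynomial $h_d(X_r)$.

**(2.3)** The longest permutation.

**Lemma 2** (stated in [K], Lemma 1).
$$\tilde D\big((1,\dots,n-1),(n-1,\dots,1)\big)=\tilde{\mathfrak S}_{w_0}.$$

*Proof.* Put $N=n-1$. Apply (2.5), and use column operations to replace $t^{j-1}$ by $p_{j-1}$. The left side becomes the determinant of
$$A_N(y_1,\dots,y_N)=\big(L_i(u_{N+1-i}\,p_{j-1})\big)_{1\le i,j\le N}.$$
Write $u_{N+1-i}=(t+y_1)f_i$ and $B_{ij}=L_i(f_i\,p_{j-1})$. By (2.4), the $(i,j)$ entry of $A_N$ is
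$$B_{i,j+1}+(x_j+y_1)B_{ij}-q_{j-1}B_{i,j-1}.$$
Also by (2.4), multiplication by $t$ lowers the index of $p_k$ by at most one. Since $\deg f_i=N-i$, the expansion of $f_i\,p_N$ contains only $p_k$ with $k\ge i$. Therefore $B_{i,N+1}=0$, and
$$A_N=(B_{ij})_{1\le i,j\le N}\cdot\begin{pmatrix}x_1+y_1&-q_1&&\\ 1&x_2+y_1&\ddots&\\ &\ddots&\ddots&-q_{N-1}\\ &&1&x_N+y_1\end{pmatrix}.$$
The second factor has determinant $\Delta_N(y_1)$. The first has last row $(0,\dots,0,1)$, because $f_N=1$. Deleting its last row and column leaves $A_{N-1}(y_2,\dots,y_N)$. By induction,
$$\det A_N=\Delta_N(y_1)\Delta_{N-1}(y_2)\cdots\Delta_1(y_N).\qquad∎$$

**(2.4)** Quantization map.

Order monomials lexicographically with $x_n>\dots>x_1$. The homogeneous polynomial $h_{k_1}(X_1)\cdots h_{k_n}(X_n)$ has leading term $x_1^{k_1}\cdots x_n^{k_n}$. So these products, over all $k_i\ge0$, form a basis of $\mathbf Z[x_1,\dots,x_n]$.

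**Definition 3.** *Let $Q$ be the $\mathbf Z[y]$-linear map given by*
$$Q\big(h_{k_1}(X_1)\cdots h_{k_n}(X_n)\big)=\tilde h_{k_1}(X_1)\cdots\tilde h_{k_n}(X_n).$$

If the rows of $D(\theta,b)$ use different alphabets $X_{\theta_i}$, every term in its expansion is a $\mathbf Z[y]$-multiple of one of these products. Hence
$$Q\,D(\theta,b)=\tilde D(\theta,b)\qquad\text{if }\theta_1<\dots<\theta_m\le n.\tag{2.6}$$
Lemma 2 and its specialization at $q=0$ now give $Q\,\mathfrak S_{w_0}=\tilde{\mathfrak S}_{w_0}$. Since $Q$ does not involve $y$, it commutes with every $\partial^y_k$. Therefore
$$Q\,\mathfrak S_w=\tilde{\mathfrak S}_w\qquad\text{for all }w\in S_n.\tag{2.7}$$

**Remarks.** *i)* Comparing coefficients of the monomials in $y$ in $Q\,\mathfrak S_{w_0}=\tilde{\mathfrak S}_{w_0}$ gives $Q\prod_{r<n} e_{k_r}(X_r)=\prod_{r<n}\tilde e_{k_r}(X_r)$. As $n$ is arbitrary, $Q$ is the quantization map of [FGP]. So the theorem on complete polynomials quoted in §1 is a by-product.

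*ii)* Lemma 1 is a form of [K], Lemma 2. Expanding powers of $t$ in a basis with a three-term recurrence is a standard device in the theory of orthogonal polynomials [V]. Removing one linear factor at a time is familiar there from the Christoffel transform.

## §3. Determinantal formula for restricted vexillary permutations.

**(3.1)** Statement.

The *code* of $w$ is given by $c_i=\#\{j>i: w_j<w_i\}$. Its nonzero entries, sorted decreasingly, form the *shape* $\lambda=(\lambda_1,\dots,\lambda_m)$. For each $i$ with $c_i>0$, put
$$g_i=\max\big(\{i\}\cup\{j: c_j>c_i\}\big).$$
The $g_i$, sorted increasingly, form the *flag* $\theta(w)$ ([K], (4.3)). A permutation is *restricted vexillary* if it avoids $2143$, $2413$ and $2431$.

**Theorem 1** ([K], Theorem 5). *Let $w\in S_n$ be restricted vexillary, with shape $\lambda$ of length $m$. Put $\theta=\theta(w)$ and $\theta^*=\theta(w^{-1})$. Then*
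$$\tilde{\mathfrak S}_w=\det\Big(\tilde h_{\lambda_i-i+j}\big(X_{\theta_i}-Y_{\theta^*_{\lambda_i}}\big)\Big)_{1\le i,j\le m}.\tag{3.1}$$

**Remark.** In [K] the subscript of $\theta^*$ is printed as $\lambda'_i$. This is a misprint for $\lambda_i$, which is the index used in the dominant case ([K], Corollary 6). Indeed, $\tilde{\mathfrak S}_{312}=(x_1+y_1)(x_1+y_2)-q_1$, whereas the subscript $\lambda_1'$ would give $\tilde h_2(X_1-Y_1)$, which does not contain $y_2$.

**(3.2)** The two flags.

**Lemma 3.** *In Theorem 1, the nonzero entries of the code occupy the positions $\theta_1<\dots<\theta_m$, and $c_{\theta_i}=\lambda_i$. The numbers $b_i=\lambda_i+\theta_i-i$ weakly decrease, and $b_i=\theta^*_{\lambda_i}$.*

*Proof.* Let $\rho_1<\dots<\rho_m$ be the positions with nonzero code. Let $R_i\neq\emptyset$ be the set of values smaller than $w_{\rho_i}$ and to its right.

Suppose $i<j$ and $v\in R_j\setminus R_i$. Then $w_{\rho_i}<v<w_{\rho_j}$, and these three entries together with any element of $R_i$ form a forbidden pattern. Hence $R_1\supseteq\dots\supseteq R_m$. So the nonzero entries of the code weakly decrease, which gives $\rho=\theta$ and $|R_i|=\lambda_i$.

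To the left of position $\theta_i$ there are $i-1$ entries with nonzero code. By the nesting, they exceed all of $R_i$. The other $\theta_i-i$ entries there have code zero, so they are smaller than all of $R_i$. From position $\theta_i$ on, every entry outside $R_i$ exceeds all of $R_i$. Thus
$$R_i=\{\theta_i-i+1,\dots,b_i\},$$
and the $b_i$ weakly decrease.

The code of $w^{-1}$ is $c^*_v=\#\{i:v\in R_i\}$, so $c^*_v\ge i$ exactly when $v\in R_i$. Consider the numbers $g_v$ ($v\in R_1$) attached to this code. The $\lambda_i$ elements $v\in R_i$ have $g_v\le b_i$, with equality for $v=b_i$. Every other $v$ has $c^*_v<c^*_{b_i}$, and hence $g_v\ge b_i$. So the $\lambda_i$-th smallest of the $g_v$ is $b_i$. ∎

**(3.3)** Proof of Theorem 1.

For any $w\in S_n$, let now $\theta_1<\dots<\theta_m$ denote the positions with nonzero code. Put $b_i=c_{\theta_i}+\theta_i-i$ and $D_w=D(\theta,b)$. We claim that
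$$\mathfrak S_w=D_w\qquad\text{whenever } b_1\ge\dots\ge b_m.\tag{3.2}$$
This suffices: applying $Q$ gives $\tilde{\mathfrak S}_w=\tilde D(\theta,b)$ by (2.6) and (2.7), and this is (3.1) by Lemma 3.

The generating function $\sum_d h_d(X_r-Y_k)z^d=\prod_{i\le k}(1+y_iz)\big/\prod_{i\le r}(1-x_iz)$ gives
$$\partial_r^x\,h_d(X_r-Y_k)=h_{d-1}(X_{r+1}-Y_k),\qquad \partial_k^y\,h_d(X_r-Y_k)=h_{d-1}(X_r-Y_{k-1}).\tag{3.3}$$
All other divided differences treat $h_d(X_r-Y_k)$ as a constant. So if $r$ occurs exactly once in $\theta$, then $\partial^x_r$ acts on $D(\theta,b)$ by changing this $r$ to $r+1$. If $k$ occurs exactly once in $b$, then $\partial^y_k$ changes this $k$ to $k-1$.

We prove (3.2) by descending induction on $l(w)$. For $w=w_0$ it is Lemma 2 at $q=0$. Let $w\ne w_0$.

*Case 1: $c_r=0<c_{r+1}$ for some $r$.* The permutation $v=ws_r$ is longer than $w$. Its code has $(c_{r+1}+1,\,0)$ in positions $r,r+1$ and is otherwise unchanged. So $v$ has the same $b$, while $r$ replaces $r+1$ in $\theta$. By (2.3) and induction,
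$$\mathfrak S_w=\partial_r^xD_v=D_w.$$

*Case 2: there is no such $r$.* Then $\theta=(1,\dots,m)$, and the code is the partition $(b_1,\dots,b_m,0,\dots,0)$. Take the least $i$ with $c_i<n-i$, and put $k=c_i+1$. Then $w_j=n+1-j$ for $j<i$ and $w_i=k$, so $k+1$ stands to the right of $k$.

Thus $v=s_kw$ is longer than $w$, and its code is obtained by raising $c_i$ to $k$. This code is a partition in which $k$ occurs exactly once. By (2.2) and induction,
$$\mathfrak S_w=\partial_k^yD_v=D_w.$$
(If $k=1$, then $D_v$ has one extra row, which $\partial_1^y$ turns into $(0,\dots,0,1)$.) ∎

**Example.** For $w=3142$ we have $R_1=\{1,2\}$, $R_2=\{2\}$, $\theta=(1,3)$ and $b=(2,2)$. Hence
$$\tilde{\mathfrak S}_{3142}=\begin{vmatrix}\tilde h_2(X_1-Y_2)&\tilde h_3(X_1-Y_2)\\ 1&\tilde h_1(X_3-Y_2)\end{vmatrix}.$$
At $y=0$ this equals
$$(x_1^2-q_1)(x_1+x_2+x_3)-(x_1^3-2q_1x_1-q_1x_2)=x_1^2(x_2+x_3)+q_1(x_1-x_3).$$

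## §4. Further determinantal formulae.

**(4.1)** Grassmannian permutations.

Put $\tilde e_d(X_k-Y_l)=\sum_j\tilde e_{d-j}(X_k)h_j(Y_l)$. Taking the divided difference of (2.1) at $y_1,\dots,y_l$ gives
$$\Delta_k[y_1,\dots,y_l]=\tilde e_{k-l+1}(X_k-Y_l).\tag{4.1}$$

**Theorem 2** (cf. [K], Theorems 1 and 6, Corollary 7). *Let $n=r+s$, and let $w\in S_n$ have shape $\lambda$, with $w_1<\dots<w_r$ and $w_{r+1}<\dots<w_n$. Then*
$$\tilde{\mathfrak S}_w=\det\big(\tilde e_{\lambda'_i-i+j}(X_{r-1+j}-Y_{w_{r+i}})\big)_{1\le i,j\le s}=\det\big(\tilde h_{w_j-i}(X_i-Y_{w_j-1})\big)_{1\le i,j\le r}.$$

Here $w_{r+i}=r+i-\lambda_i'$. For $i\le\lambda_1$ this equals $\theta(w^{-1})_i$, because the nonzero entries of the code of $w^{-1}$ are the $\lambda'_i$, in positions $w_{r+i}$.

*Proof.* By (4.1) and (2.5), the two determinants are
$$E_w=\det\big(\Delta_{r-1+j}[y_1,\dots,y_{w_{r+i}}]\big),\qquad H_w=\det\big(L_i(u_{w_j-1})\big).$$

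First let $w=(s+1,\dots,n,1,\dots,s)$. Theorem 1 gives $\tilde{\mathfrak S}_w=\det(L_i(t^{j-1}u_s))$. Column operations turn this into $H_w$, since $u_{s+j-1}/u_s$ is monic of degree $j-1$.

Next, $ww_0$ is the longest element of $S_s\times S_r$. If $\omega$ is the longest element of $S_s$, then $\partial_\omega$ is antisymmetrization divided by the Vandermonde determinant. Newton's formula therefore gives, for any polynomials $f_j$,
$$\partial^y_\omega\big(f_s(y_1)\cdots f_1(y_s)\big)=\frac{\det(f_j(y_i))}{\prod_{i<j}(y_j-y_i)}=\det\big(f_j[y_1,\dots,y_i]\big).$$
Apply this to the two blocks of variables in $\prod_{i=1}^n\Delta_{n-i}(y_i)$. The first block gives $E_w$. The second gives $1$, since there $f_j=\Delta_{j-1}$ is monic of degree $j-1$.

For any other $w$, some value $k$ occurs among the first $r$ entries while $k+1$ occurs among the last $s$. Then $v=s_kw$ is a longer permutation of the same kind. The operator $\partial_k^y$ affects one row of $E_v$, sending $f[y_1,\dots,y_k]$ to $f[y_1,\dots,y_{k+1}]$. It affects one column of $H_v$, sending $u_k$ to $u_{k-1}$. The results are $E_w$ and $H_w$, so (2.2) and descending induction finish the proof. ∎

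**(4.2)** 321-avoiding permutations.

Recall that $w$ avoids $321$ exactly when the entries with $w_i>i$ increase and the remaining entries also increase.

**Theorem 3.** *Let $w$ avoid $321$, and let $\phi_1<\dots<\phi_m$ be the positions $i$ with $w_i>i$. Then*
$$\tilde{\mathfrak S}_w=\det\big(\tilde h_{w(\phi_j)-\phi_i}(X_{\phi_i}-Y_{w(\phi_j)-1})\big)_{1\le i,j\le m}.$$

*Proof.* The rows use different alphabets $X_{\phi_i}$. As in Section (2.4), it is therefore enough to treat $q=0$. We use induction on $\sum_i(\phi_i-i)$. If this sum is zero, then $w$ is the identity or Theorem 2 applies with $r=m$.

Otherwise some $r\ge1$ is not in $\phi$ while $r+1=\phi_i$. The longer permutation $ws_r$ has the same two increasing subsequences, with $r$ in place of $\phi_i$. Apply $\partial_r^x$ to its formula. Only row $i$ changes, and (2.3) and (3.3) give the formula for $w$. ∎

**Remark.** Theorem 3 is Conjecture 2 of [K], with the column flags read as in the example $w=2413$ given there. The case $y=0$ (Conjecture 1 of [K]) is proved in [LRYZ]. For $q=0$ see [BJS], [CYY] and [ACT].

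## References.

[ACT] Anderson D., Chen L. and Tarasca N., *K-classes of Brill–Noether loci and a determinantal formula,* arXiv:1705.02992;

[BJS] Billey S., Jockusch W. and Stanley R., *Some combinatorial properties of Schubert polynomials,* J. Algebraic Combin., 1993, v.2, p.345–374;

[CYY] Chen W.Y.C., Yan G.-G. and Yang A.L.B., *The skew Schubert polynomials,* European J. Combin., 2004, v.25, p.1181–1196;

[FGP] Fomin S., Gelfand S. and Postnikov A., *Quantum Schubert polynomials,* J. Amer. Math. Soc., 1997, v.10, p.565–596;

[K] Kirillov A.N., *Quantum Schubert polynomials and quantum Schur functions,* q-alg/9701005 (our citations are to this version); Internat. J. Algebra Comput., 1999, v.9;

[KM] Kirillov A.N. and Maeno T., *Quantum double Schubert polynomials, quantum Schubert polynomials and Vafa–Intriligator formula,* q-alg/9610022;

[LaS] Lam T. and Shimozono M., *Quantum double Schubert polynomials represent Schubert classes,* arXiv:1108.4958;

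[LRYZ] Li C., Rietsch K., Yang M. and Zhang C., *A Plücker coordinate mirror for partial flag varieties and quantum Schubert calculus,* arXiv:2401.15640, Section 5;

[LS] Lascoux A. and Schützenberger M.-P., *Polynômes de Schubert,* C.R. Acad. Sci. Paris, 1982, v.294, p.447–450;

[M] Macdonald I.G., *Notes on Schubert polynomials,* Publ. LACIM, Université du Québec à Montréal, 1991;

[V] Viennot G., *Une théorie combinatoire des polynômes orthogonaux généraux,* Lecture notes, Université du Québec à Montréal, 1983;

[W] Wachs M., *Flagged Schur functions, Schubert polynomials, and symmetrizing operators,* J. Combin. Theory Ser. A, 1985, v.40, p.276–289.
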